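# One way to bid: dominance-solvable English auctions with horizontal and vertical uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the English auction with asymmetric bidders whose signals may raise or lower each other's values. Earlier results give conditions for *some* equilibrium to be efficient. We show when efficiency follows from dominance alone. Suppose that valuations satisfy a single-crossing condition, agree at the lowest signals, and are not too interdependent. Then iterated deletion of ex-post weakly dominated strategies leaves one strategy for each type, and these strategies form an efficient ex-post equilibrium. The welfare loss falls geometrically with the number of rounds. The bound on interdependence is sharp: for linear valuations satisfying the first two conditions, the auction is solvable if and only if the matrix of relative cross effects has spectral radius below one.

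## 1 Introduction

We study the English auction when bidders are asymmetric and one bidder's signal may raise or lower another's value. We ask when the auction can be relied on to allocate efficiently, which is more than asking when it has an efficient equilibrium.

Consider two oil companies and a gas company bidding for a tract. A survey that points to oil encourages both oil companies and discourages the gas company. The first effect is the vertical uncertainty behind the winner's curse. The second is the horizontal uncertainty behind the winner's bliss of Echenique and Ho [2026] and Chen, Nguyen and Shum [2026]. Echenique and Ho treat the purely horizontal case and call for a theory that combines the two.

The case for the English auction rests on existence theorems. Maskin [1992] found an efficient equilibrium with two bidders, and Krishna [2003] did so with many. Dubra, Echenique and Manelli [2009] and Birulin and Izmalkov [2011] weakened the conditions for valuations that increase in all signals. Echenique and Ho [2026] covered the horizontal case.

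None of these theorems explains why bidders would play the efficient equilibrium. The auction has many others [Milgrom, 1981; Bikhchandani and Riley, 1991], and it can have a continuum of inefficient ex-post equilibria in undominated strategies [Birulin, 2003].

Our main result removes the need to select an equilibrium (Section 3). It allows any number of asymmetric bidders and any pattern of positive and negative cross effects. Under a bound on interdependence, iterated deletion of weakly dominated strategies leaves only the efficient equilibrium. The bidders need no prior, and the seller need not know their valuation functions. Along the way we prove an existence theorem for hybrid environments that contains the one of Echenique and Ho.

We also prove a converse. When interdependence exceeds the bound, an inefficient outcome survives every order of deletion. For linear valuations, and for a wider class of index valuations, the necessary and sufficient conditions coincide. In this class, horizontal and vertical uncertainty behave differently. Under horizontal uncertainty, our existence condition already implies the bound. Under vertical uncertainty, an efficient equilibrium can exist while dominance fails to rule out a completely random allocation.

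Two further results follow. The main theorem holds approximately when the valuations are only approximately correct, even if types are multidimensional (Section 4). And if the joint distribution of values is held fixed, revenue is higher under bliss than under the curse (Section 5).

The closest work concerns direct mechanisms. Chung and Ely [2019] apply iterated ex-post weak dominance to the generalized Vickrey mechanism. They show that single crossing suffices with two bidders and does not suffice with more. We use their notion of dominance, and the two-bidder case of our problem is essentially theirs. Bergemann and Morris [2009] characterize robust implementation in static mechanisms by a contraction property. In linear models this is the eigenvalue condition that appears below, and our contraction argument is indebted to theirs. Bergemann and Morris [2007] obtain uniqueness in an ascending version of the generalized Vickrey mechanism when bidders know each other's types.

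Those mechanisms are built from the valuation functions, and a report in them has a fixed meaning. In the English auction, the meaning of an exit depends on earlier exits. Moreover, a bidder who would lose money by winning now may stay in the hope of better news. We show that the ordinary auction reaches the same eigenvalue threshold despite these two obstacles.

## 2 Model

One object is offered to bidders $N=\{1,\dots,n\}$, with $n\ge2$. Bidder $i$ privately observes a signal $x_i\in[0,1]$ and has value $v_i(x)$, where $x=(x_1,\dots,x_n)$. Each $v_i$ is the restriction of a $C^2$ function on an open set containing $[0,1]^n$. We write $\partial_jv_i$ for $\partial v_i/\partial x_j$ and assume throughout that
$$\partial_iv_i>0\qquad\text{and}\qquad v_i(\mathbf 0)\ge0 .$$

The *cross effects* $\partial_jv_i$, for $j\ne i$, may have either sign, and the sign may vary with $x$. Valuations are *horizontal* if all cross effects are nonpositive, and *vertical* if all are nonnegative. We make no assumption on the distribution of signals.

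### 2.1 Examples

**Symmetric linear valuations.** Let $v_i(x)=v_0+x_i+\gamma\sum_{j\ne i}x_j$. The model is vertical when $\gamma>0$ and horizontal when $\gamma<0$.

**Oil and gas.** Bidders 1 and 2 want oil and bidder 3 wants gas. For $\alpha,\delta\ge0$, let
$$\begin{aligned}v_1&=v_0+x_1+\alpha x_2-\delta x_3,\\ v_2&=v_0+x_2+\alpha x_1-\delta x_3,\\ v_3&=v_0+x_3-\delta(x_1+x_2).\end{aligned}$$

**Quality and fit.** Let $v_i(x)=g(x)+\tilde v_i(x)$. The common quality $g$ is nondecreasing in every signal, and the fit terms $\tilde v_i$ are horizontal.

Section 3.2 applies our results to these examples.

## 3 English Auction

The price rises from zero, and exits are public and irrevocable. As usual, we describe the auction in stages.

A *history* $h$ lists the completed stages, each with its closing price and the set of bidders who left. It determines the set $A(h)$ of active bidders, with $|A(h)|\ge2$. It also determines the opening price $q(h)$ of the next stage, which is zero initially and the last closing price afterwards. We call this next stage "stage $h$."

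A *strategy* $s$ for bidder $i$ names a bid $s(h)\in[q(h),\infty)$ whenever $i\in A(h)$. The stage closes at the lowest bid, and everyone who named that bid leaves. If one bidder remains, she buys at the closing price. If none remains, the buyer is drawn uniformly from those who just left, and she pays the closing price. Otherwise a new stage opens. The buyer's payoff is her value less the price, and all other payoffs are zero. The complete list of stages is the *play*.

An assignment of strategies to signals is an *ex-post equilibrium* if at no profile $x$ does a bidder gain by changing her strategy. It is *efficient* if the buyer always has the highest value.

**Definition 3.1.** Valuations satisfy *Group Single Crossing* (GSC) if the following holds for every nonempty $I\subseteq N$ and every $x$ at which the members of $I$ have equal values. There is a strictly positive vector $u\in\mathbb R^I$ such that
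$$\sum_{j\in I}\partial_jv_i(x)\,u_j=1\quad(i\in I),\qquad \sum_{j\in I}\partial_jv_i(x)\,u_j<1\quad(i\notin I).$$

In words, a tied group can raise its members' values at a common rate by raising their signals, and outsiders gain less. This is a strict version of the generalized single-crossing condition of Birulin and Izmalkov [2011], with no restriction on signs.

**Theorem 3.1.** *Under GSC, the English auction has an efficient ex-post equilibrium $\beta$.*

We now define dominance. A *restriction* $T$ gives each bidder $i$ and signal $x_i$ a nonempty set of strategies $T_i(x_i)$. A *scenario* for bidder $i$ under $T$ consists of signals $x_{-i}$ and strategies $s_j\in T_j(x_j)$ for $j\ne i$.

Given $x_i$, a strategy $t$ *dominates* $s$ if it yields at least as much in every scenario and more in some scenario. It *duplicates* $s$ if the two produce the same play in every scenario.

**Definition 3.2.** An *elimination sequence* is a decreasing sequence of restrictions $T^0,T^1,\dots$ in which $T^0$ allows all strategies, and each strategy in $T^k_i(x_i)\setminus T_i^{k+1}(x_i)$ is dominated or duplicated, under $T^k$, by a strategy in $T_i^{k+1}(x_i)$.

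The *loss* of a restriction is the supremum of $\max_jv_j(x)-v_i(x)$ over all $x$, all strategy profiles it allows at $x$, and all resulting buyers $i$. The auction is *efficiently solvable* if the loss tends to zero along some elimination sequence.

A deleted strategy must thus be replaced by one that is kept. This prevents deletion along an infinite chain of ever better strategies. Duplicates differ only at histories that can no longer arise, or in bids that can no longer close a stage.

The main theorem uses two more conditions. Valuations have a *common floor* if $v_i(\mathbf 0)$ is the same number $v_0$ for all $i$. This is the normalization used by Krishna [2003]. The second condition limits interdependence.

**Definition 3.3.** Valuations satisfy *Absolute Own-Effect Domination* (AOED) if there are positive $C^1$ functions $d_1,\dots,d_n$ on $[0,1]$ such that, for all $i$ and $x$,
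$$\sum_{j\ne i}|\partial_jv_i(x)|\,d_j(x_j)<\partial_iv_i(x)\,d_i(x_i).$$

The weights make the condition independent of the units in which signals are measured.

**Theorem 3.2.** *Suppose that valuations satisfy GSC and AOED and have a common floor. Then there are constants $C$ and $\rho<1$, and an elimination sequence $(S^k)$, with the following properties.*

1. *For every $k\ge1$, every $x$, and every profile allowed by $S^k$ at $x$, the buyer's value is within $C\rho^k$ of the highest value, and the price is within $C\rho^k$ of the price under $\beta$.*
2. *For every $i$ and $x_i$, the only strategy in $\bigcap_kS_i^k(x_i)$ is the equilibrium strategy $\beta_i(x_i)$.*

The proof is in Appendix B and runs as follows. We translate every history and price $p$ into a vector $z$ of *inferred signals*. The coordinate of a departed bidder is frozen, and the other coordinates make each active bidder's value equal to $p$. By GSC, an active bidder's coordinate rises with the price, whoever leaves and whenever they do so. In equilibrium, bidder $i$ leaves when $z_i$ reaches $x_i$.

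Now suppose it is known only that each rival leaves when her inferred signal is within $e$ of her true signal. If bidder $i$ ever buys, all her rivals have left, so she knows each of their signals to within $e$. By AOED, her surplus then has the sign of $x_i-z_i$ whenever $|x_i-z_i|\ge\rho e$.

While $z_i<x_i-\rho e$, she therefore risks nothing by staying a little longer. Once $z_i\ge x_i+\rho e$, she loses money in every continuation in which she buys, because $z_i$ can only rise. One round of deletion thus reduces the error from $e$ to $\rho e$. These comparisons need no probabilities and resemble the obvious dominance of Li [2017]. The common floor makes them strict, by ensuring that the rivals might all leave at the price in question.

Weak dominance can depend on the order of deletion, and Theorem 3.2 uses a particular order. No order, however, can select a different outcome.

**Proposition 3.1.** *Assume GSC and a common floor. In every round of every elimination sequence, and for every $x\in(0,1)^n$, some remaining profile produces the same play as $\beta$.*

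Theorem 3.2 applies directly to the winner's bliss model. Echenique and Ho [2026] assume horizontal valuations and *Own-Effect Domination* (OED): $\sum_j\partial_jv_i>0$ for all $i$.

For $I\subseteq N$, let $\Gamma_I(x)$ be the $I\times I$ matrix with zero diagonal and off-diagonal entries $|\partial_jv_i(x)|/\partial_iv_i(x)$.

**Corollary 3.1.** *Horizontal valuations that satisfy OED satisfy GSC and AOED. Hence they admit an efficient ex-post equilibrium. With a common floor, it is the only profile that survives the deletions of Theorem 3.2.*

*Proof.* AOED holds with $d_j\equiv1$. The matrix $(\partial_jv_i)_{i,j\in I}$ equals $D(\mathrm{Id}-\Gamma_I)$, where $D$ is diagonal and positive and the row sums of $\Gamma_I$ are below one. So $u=\sum_{m\ge0}\Gamma_I^mD^{-1}\mathbf 1$ is strictly positive and solves the equations in GSC. Outsiders' values weakly fall in the direction $u$. ∎

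The first conclusion is the main theorem of Echenique and Ho, without their requirement that $\max_iv_i(\mathbf 0)<\min_iv_i(\mathbf 1)$.

### 3.1 When dominance fails

Some bound on interdependence is needed, as the next example shows.

**Example 3.1.** Take the symmetric linear model with $n=3$ and $\gamma=1/2$. GSC holds, so there is an efficient equilibrium. Yet in every round of every elimination sequence, each signal in $(0,1)$ retains a strategy whose first bid is $v_0+1$.

To see this, suppose it is true in round $k$, and let both rivals of bidder $i$ make this bid. Her surplus at that price is $x_i+(x_j+x_l)/2-1$. It is positive in some scenarios and negative in others. By bidding $v_0+1$ she receives a third of it. A lower bid forfeits the gain, and a higher bid triples the loss. So any replacement strategy makes the same first bid. The surviving profile allocates the object uniformly at random.

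The same obstruction arises near any tie at which interdependence is too strong.

**Theorem 3.3.** *Assume GSC and a common floor. Suppose that at some $x^\circ\in(0,1)^n$ the set $I$ of bidders with the highest value has at least two members, and that $\Gamma_I(x^\circ)$ has spectral radius above one. Then the auction is not efficiently solvable.*

The two theorems meet for a class that includes all linear models. An *index valuation* has the form
$$v_i(x)=\varphi_i\Big(\sum_jM_{ij}f_j(x_j)\Big),$$
where $M_{ii}>0$ and the $C^2$ functions $\varphi_i$ and $f_j$ have positive derivatives. Let $\Gamma$ have zero diagonal and off-diagonal entries $|M_{ij}|/M_{ii}$.

**Theorem 3.4.** *For index valuations with GSC and a common floor, the English auction is efficiently solvable if and only if $\Gamma$ has spectral radius below one. If the valuations are also horizontal, this condition always holds.*

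### 3.2 The examples

In the symmetric linear model, the vector in GSC has entries $1/(1+(|I|-1)\gamma)$. So GSC holds exactly when $-1/(n-1)<\gamma<1$. In this range, the auction is efficiently solvable exactly when $\gamma<1/(n-1)$. This covers the whole horizontal part of the range, and a vertical part that shrinks as $n$ grows.

In the oil and gas model, solving the linear systems shows that GSC holds exactly when $\alpha<1$ and $2\delta^2<1+\alpha$. The spectral radius of $\Gamma$ is the larger root of $r^2-\alpha r-2\delta^2$. Given GSC, the auction is therefore efficiently solvable exactly when $2\delta^2<1-\alpha$. Agreement between the oil companies widens the range of $\delta$ covered by the existence theorem, and it narrows the range in which dominance selects that equilibrium.

In the quality and fit model, suppose that $\tilde v$ satisfies OED. The proof of Corollary 3.1 gives a vector $\tilde u$ for $\tilde v$ at every $x$. Dividing it by $1+\sum_{j\in I}\partial_jg\,\tilde u_j$ gives the vector required for $v$. An efficient equilibrium thus exists however important quality is. With a common floor, AOED then suffices for solvability.

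## 4 Approximate Valuations

Bidders may hold information that $x_i$ does not capture, or may be unsure of their rivals' valuation functions. Exact efficiency is then generally impossible [Jehiel and Moldovanu, 2001]. Small departures of this kind have small effects on our conclusion. Meyer-ter-Vehn and Morris [2011] prove a result in the same spirit for static mechanisms.

An *$\varepsilon$-perturbation* of $v$ gives each bidder an arbitrary set of types $\omega_i$, a map $\omega_i\mapsto x_i(\omega_i)$ onto $[0,1]$, and a value $w_i(\omega)$ with
$$|w_i(\omega)-v_i(x(\omega))|\le\varepsilon .$$
Restrictions, scenarios and losses are defined as before, using types and the values $w$.

**Proposition 4.1.** *Let $v$ satisfy the hypotheses of Theorem 3.2. There are constants $C$ and $\rho<1$, depending only on $v$, such that every $\varepsilon$-perturbation has an elimination sequence whose loss in round $k\ge1$ is at most $C(\rho^k+\varepsilon)$.*

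## 5 Revenue Analysis

Let $p^*(x)$ be the price under $\beta$, and let $v_{(2)}(x)$ be the second-highest value.

**Proposition 5.1.** *Assume GSC and a common floor. If valuations are horizontal, then $p^*(x)\ge v_{(2)}(x)$ for all $x$. If they are vertical, then $p^*(x)\le v_{(2)}(x)$ for all $x$.*

*Proof.* Let $i$ be the buyer. By Lemmas A.2 and A.3, $p^*(x)=\max_{j\ne i}v_j(z_i,x_{-i})$ for some $z_i\in[0,x_i]$. By efficiency, $v_{(2)}(x)=\max_{j\ne i}v_j(x)$. Raising $z_i$ to $x_i$ weakly lowers each rival's value in the horizontal case and weakly raises it in the vertical case. ∎

Take a horizontal market and a vertical market, both satisfying these assumptions, with the same joint distribution of values. Under $\beta$ they generate the same welfare, and the horizontal one raises weakly more revenue.

Echenique and Ho [2026] give an example in which the seller's share of welfare is lower under horizontal uncertainty. Their normalization matches each bidder's own distribution and lets welfare differ. Matching the joint distribution of values reverses the comparison.

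## 6 Conclusion

The English auction can produce an efficient allocation without any coordination on an equilibrium. Given single crossing and a common floor, what matters is the absolute size of the cross effects. For index valuations, a single eigenvalue decides the question.

Three issues remain open. For general nonlinear valuations, there is a gap between the global condition of Theorem 3.2 and the local one of Theorem 3.3. Our dominance results cover unequal floors only approximately, through Proposition 4.1. Finally, we have shown that one order of deletion solves the auction and that none removes the efficient outcome, but not that every order that continues to delete must converge.

## Appendix A. Proof of Theorem 3.1

We may replace each signal by a $C^2$ function of itself with positive derivative. This changes neither the game, GSC, the floor, nor the spectral radii above. To allow for such changes, let signals range over $X=\prod_i[0,a_i]$.

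Let $\lambda>0$ and $K$ be the smallest and largest values of $\partial_iv_i(x)$ over all $i$ and $x$. For $z\in\mathbb R^n$, let $\bar z$ be the nearest point of $X$, and define
$$V_i(z)=v_i(\bar z)+K(z_i-\bar z_i).$$
This way of handling the boundary is the normal map of Robinson [1992].

The function $V_i$ agrees with $v_i$ on $X$, and it depends on $z_{-i}$ only through $\bar z_{-i}$. It increases in $z_i$ at a rate between $\lambda$ and $K$. Let $\Lambda$ be a Lipschitz constant for all the $V_i$ in the sup norm.

GSC with $I=\{i\}$ gives $\partial_iv_j<\partial_iv_i$ on $X$ for $j\ne i$. Hence there is $\kappa>0$ such that
$$V_i-V_j\ \text{ increases in }z_i\text{ at rate at least }\kappa,\qquad j\ne i.\tag{1}$$

**Lemma A.1.** *If the members of $I$ have equal values at $x$, then $J_I=(\partial_jv_i(x))_{i,j\in I}$ is nonsingular.*

*Proof.* We use induction on $|I|$. Singletons are clear. Let $I=B\cup\{l\}$, and let $u^I$ and $u^B$ be the vectors given by GSC. By induction $J_B$ is nonsingular, so $u^B=J_B^{-1}\mathbf 1$. Eliminating the $B$ coordinates from $J_Iu^I=\mathbf 1$ gives
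$$\big(J_{ll}-J_{lB}J_B^{-1}J_{Bl}\big)\,u^I_l=1-J_{lB}u^B>0 .$$
The Schur complement in parentheses is therefore nonzero, so $J_I$ is nonsingular. ∎

**Lemma A.2.** *There are points $z(h,p)\in\mathbb R^n$, defined for every history $h$ and every $p\ge q(h)$ and continuous in $p$, with the following properties.*

* *(a) At the initial history, $z(h,0)\le\mathbf 0$. If stage $h$ closes at $p$ and leads to $h'$, then $z(h',p)=z(h,p)$.*
* *(b) If $j\in A(h)$, then $z_j(h,\cdot)$ is strictly increasing and unbounded, and $V_j(z(h,p))=p$.*
* *(c) If $j\notin A(h)$, then $z_j(h,\cdot)$ is constant and $V_j(z(h,p))\le p$, strictly when $p>q(h)$.*
* *(d) With a common floor, every $j\in A(h)$ has $z_j(h,p)=(p-v_0)/K$ for $p\le v_0$, and $z_j(h,p)>0$ for $p>v_0$.*

*Proof.* Start from $z_j=-v_j(\mathbf 0)/K$, so that $V_j(z)=0$ for all $j$. Suppose stage $h$ opens at a point where $V_j=q(h)$ for active bidders and $V_j\le q(h)$ for the others. We extend the path in phases.

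At the start of a phase, let $I=\{j\in A(h):0\le z_j<a_j\}$. Hold $\bar z_l$ fixed for $l\notin I$, and let $z_I$ solve $v_j(\bar z)=p$ for all $j\in I$. By Lemma A.1 and the implicit function theorem, there is a unique local solution, and its derivative in $p$ is the vector $u$ of GSC. Thus $z_I$ is strictly increasing, and so is $p-v_l(\bar z)$ for every $l\notin I$. The latter is also true when $I$ is empty.

For active $l\notin I$, set
$$z_l=\bar z_l+\frac{p-v_l(\bar z)}{K}.$$
This is strictly increasing and keeps $V_l=p$. For inactive $l$, keep $z_l$ fixed, so that $V_l-p$ strictly decreases.

End the phase when an active coordinate reaches an endpoint of its signal interval from below. The solution continues until then, because $z_I$ is monotone and bounded and the implicit function theorem applies again at its limit. A phase with $I\ne\emptyset$ ends at a finite price, since $v$ is bounded. In a phase with $I=\emptyset$, all active coordinates grow at rate $1/K$.

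Each coordinate reaches each endpoint at most once, so there are finitely many phases. In the last one, all active coordinates grow without bound. This proves (a)–(c).

With a common floor, $I$ is empty and $\bar z=\mathbf 0$ at all prices below $v_0$. Together with (b), this gives (d). ∎

For $\xi\in\mathbb R$, define
$$b_i(h,\xi)=\min\{p\ge q(h):z_i(h,p)\ge\xi\},\qquad\beta_i(x_i)=b_i(\cdot,x_i).$$
The function $b_i$ is continuous and nondecreasing in $\xi$. The path $\bar z$ and the prices at which phases end are unaffected by $K$ and by changes of variable, so $\beta$ is unaffected as well.

A strategy $s$ has *tolerance $e$* for $x_i$ if
$$b_i(h,x_i-e)\le s(h)\le b_i(h,x_i+e)\quad\text{for all }h\text{ with }i\in A(h).$$
Thus $\beta_i(x_i)$ is the only strategy with tolerance zero. The *terminal point* of a play is $z(h,p)$, where $h$ is its last stage and $p$ is the sale price.

**Lemma A.3.** *Suppose bidder $i$ buys at price $p$, with terminal point $z$. Then*
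$$p=V_i(z)=\max_{j\ne i}V_j(z).$$
*If bidder $j$ uses a strategy with tolerance $e$, then $z_j\le x_j+e$. If in addition $j\ne i$, then $z_j\ge x_j-e$.*

*Proof.* The display follows from Lemma A.2(b) and (c), since at least two bidders are active in the last stage.

The inequality $z_j\le x_j+e$ holds at the start of the auction. It persists because no stage $h$ in which $j$ is active closes above $b_j(h,x_j+e)$. If $j\ne i$, she leaves some stage $h$ at a price of at least $b_j(h,x_j-e)$. At that price $z_j\ge x_j-e$, and $z_j$ is frozen afterwards. ∎

Let $F_i=V_i-\max_{j\ne i}V_j$. By (1), the equation $F_i(\zeta,z_{-i})=0$ has a unique solution $\zeta_i(z_{-i})$, which is Lipschitz in $z_{-i}$. Define the Lipschitz function
$$P_i(z_{-i})=V_i\big(\zeta_i(z_{-i}),z_{-i}\big).$$
By Lemma A.3, a buyer $i$ always pays $P_i(z_{-i})$, where $z$ is the terminal point.

*Proof of Theorem 3.1.* Suppose that everyone follows $\beta$ and that $i$ buys. Then $z_{-i}=x_{-i}$, $z_i\le x_i$, and $F_i(z)=0$. By (1), $F_i(x)\ge0$, so the allocation is efficient.

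Now let bidder $i$ use any strategy while her rivals follow $\beta$. If she buys, then $z_{-i}=x_{-i}$ and she pays $P_i(x_{-i})$. Her surplus $v_i(x)-P_i(x_{-i})$ has the sign of $x_i-\zeta_i(x_{-i})$, which is the sign of $F_i(x)$. Under $\beta$, efficiency implies that she buys for sure when $F_i(x)>0$ and never when $F_i(x)<0$. So no deviation is profitable. ∎

## Appendix B. Proof of Theorem 3.2 and Proposition 4.1

We treat an $\varepsilon$-perturbation throughout and write $x_i$ for $x_i(\omega_i)$. Theorem 3.2 is the case $\varepsilon=0$.

Replace signal $x_j$ by $\int_0^{x_j}d\tau/d_j(\tau)$. By AOED and compactness, there is then $\rho_0<1$ such that
$$\sum_{j\ne i}|\partial_jv_i|\le\rho_0\,\partial_iv_i\quad\text{on }X.\tag{2}$$
Fix $\rho\in(\rho_0,1)$ and set
$$e_k=\rho^k\max_ia_i+\frac{\varepsilon}{\lambda(1-\rho)}.$$
This sequence is positive and decreasing, and $e_{k+1}=\rho e_k+\varepsilon/\lambda$.

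Let $S^0$ allow all strategies. For $k\ge1$, let $S^k_i(x_i)$ consist of the strategies with tolerance $e_k$. These sets are nested and contain $\beta_i(x_i)$.

**Lemma B.1.** *Suppose bidder $i$ uses any strategy and buys in a scenario under $S^k$, with terminal point $z$. Her surplus is strictly positive if $z_i\le x_i-e_{k+1}$, and strictly negative if $z_i\ge x_i+e_{k+1}$.*

*Proof.* For $j\ne i$ we have $|x_j-\bar z_j|\le e_k$. This follows from Lemma A.3 if $k\ge1$, and from $e_0\ge a_j$ if $k=0$. The price is $p=V_i(z_i,\bar z_{-i})$.

Suppose $x_i-z_i\ge e_{k+1}$, and move along the segment from $(z_i,\bar z_{-i})$ to $x$. Except at finitely many points, $V_i$ has derivative
$$\theta\,(x_i-z_i)+\sum_{j\ne i}\partial_jv_i\,(x_j-\bar z_j).$$
Here $\theta$ equals $\partial_iv_i$ or $K$, and the partial derivatives are evaluated at the nearest point of $X$. By (2), this derivative is at least $\theta(e_{k+1}-\rho_0e_k)$. Hence
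$$v_i(x)-p\ge\lambda(e_{k+1}-\rho_0e_k)>\varepsilon ,$$
and so $w_i-p>0$. The other case is symmetric. ∎

**Lemma B.2.** *Each $s\in S^k_i(x_i)$ is dominated or duplicated, under $S^k$, by some $t\in S_i^{k+1}(x_i)$.*

*Proof.* Write $\underline b(h)=b_i(h,x_i-e_{k+1})$ and $\overline b(h)=b_i(h,x_i+e_{k+1})$. Say that $s$ *reaches* $h$ if it bids above the closing price in every stage preceding $h$.

If $s$ reaches $h$, let $t(h)$ be the point of $[\underline b(h),\overline b(h)]$ nearest to $s(h)$. Otherwise let $t(h)=\underline b(h)$. Then $t\in S_i^{k+1}(x_i)$.

*Step 1: $t$ is never worse than $s$.* Take a scenario in which the two plays differ, and let $h$ be the first stage whose results differ. Then $s$ reaches $h$ and $s(h)\ne t(h)$. Moreover, $m=\min\{s(h),t(h)\}$ is at most every rival's bid at $h$.

Suppose first that $m=s(h)<t(h)=\underline b(h)$. If the bidder continues past $h$ under $t$, she is at histories that $s$ does not reach, so she keeps bidding $\underline b$. Thus $z_i\le x_i-e_{k+1}$ for as long as she is active, and by Lemma B.1 any purchase under $t$ is profitable.

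Under $s$ she receives zero unless all active rivals bid $m$ at $h$. In that event $t$ buys for sure at price $m$, while $s$ buys with probability $1/|A(h)|$.

Suppose next that $m=t(h)=\overline b(h)<s(h)$. Then $z_i(h,m)\ge x_i+e_{k+1}$, and $z_i$ does not fall afterwards. By Lemma B.1, any purchase under $s$ is at a loss.

Under $t$ she receives zero unless all active rivals bid $m$ at $h$. In that event $s$ buys for sure at price $m$, while $t$ buys with probability $1/|A(h)|$.

In both cases $t$ is weakly better than $s$. It is strictly better if all active rivals bid $m$ at $h$.

*Step 2: strictness.* If the plays never differ, then $t$ duplicates $s$. Otherwise take a scenario, with $h$ and $m$, as in Step 1. We modify it, within $S^k$, so that the play still arrives at $h$ and all active rivals bid $m$ there. For $k=0$, simply change their bids at $h$.

Let $k\ge1$. Leave unchanged the rivals who have already left. For an active rival $j$, write $y_j=z_j(h,m)$. Give her a type with signal $x_j'=\min\{\max\{y_j,0\},a_j\}$. Let her bid $m$ at $h$ and $b_j(\cdot,x_j'+e_k)$ at every other history. We check three things.

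* *Her bid at $h$ is not too low.* Both $s$ and $t$ have tolerance $e_k$, so $z_i(h,m)\ge x_i-e_k\ge-e_k$. By Lemma A.2(d), $y_j$ is either positive or equal to $z_i(h,m)$. In either case $y_j\ge x_j'-e_k$, so $m\ge b_j(h,x_j'-e_k)$.

* *Her bid at $h$ is not too high.* If $y_j\le a_j$, then $y_j<x_j'+e_k$, so $m<b_j(h,x_j'+e_k)$. If $y_j>a_j$, then $x_j'=a_j\ge x_j$. Her original bid was at least $m$, so $m\le b_j(h,x_j+e_k)\le b_j(h,x_j'+e_k)$.

* *She stays in every earlier stage.* If $y_j\le a_j$, her inferred signal at each earlier closing price was at most $y_j<x_j'+e_k$. If $y_j>a_j$, her new bids in those stages are at least her original ones.

The new strategies have tolerance $e_k$, and the play arrives at $h$. By Step 1, $t$ is strictly better than $s$ in the new scenario. ∎

*Proof of Theorem 3.2 and Proposition 4.1.* By Lemma B.2, $(S^k)$ is an elimination sequence. Fix $k\ge1$ and a profile allowed by $S^k$. Let $i$ be the buyer and $z$ the terminal point.

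By Lemma A.3, the point $z'=(\max\{z_i,x_i\},z_{-i})$ is within $e_k$ of $x$ in the sup norm. By (1), $V_i(z')\ge V_j(z')$ for all $j$. Therefore
$$\Delta:=\max_jv_j(x)-v_i(x)\le2\Lambda e_k .$$
The loss measured in the values $w$ is at most $2\Lambda e_k+2\varepsilon$. This proves Proposition 4.1.

Now let $\varepsilon=0$. The price is $P_i(z_{-i})$, which is within a constant multiple of $e_k$ of $P_i(x_{-i})$. Let $l$ be a buyer under $\beta$, so that $p^*(x)=P_l(x_{-l})$. If $l=i$, the price bound follows.

If $l\ne i$, then $|F_i(x)|$ and $|F_l(x)|$ are both at most $\Delta$. By (1), $P_i(x_{-i})$ is within $K\Delta/\kappa$ of $v_i(x)$, and $P_l(x_{-l})$ is within $K\Delta/\kappa$ of $v_l(x)$. The two prices thus differ by at most $(1+2K/\kappa)\Delta$. This proves part 1.

Part 2 holds because $e_k\to0$ and $b_i(h,\cdot)$ is continuous. ∎

## Appendix C. Proofs of Proposition 3.1 and Theorems 3.3 and 3.4

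Throughout, assume GSC and a common floor, and fix an arbitrary elimination sequence $(T^k)$. At an interior profile, every stage of the equilibrium play closes strictly above its opening price and strictly above $v_0$. This follows from Lemma A.2(a) and (d).

Call a strategy $s$ *faithful* for an interior signal $x_i$ if the following holds for every interior $x_{-i}$. In each stage of the equilibrium play at $x$ in which $i$ is active, $s$ bids the closing price if $\beta_i(x_i)$ does, and bids more otherwise.

Faithful strategies reproduce the equilibrium play, so the next lemma implies Proposition 3.1.

**Lemma C.1.** *For every $k$ and every interior $x_i$, the set $T_i^k(x_i)$ contains a faithful strategy.*

*Proof.* This holds for $k=0$, since $\beta_i(x_i)$ is faithful. Suppose it holds in round $k$, and that a faithful $s$ is deleted in favor of $t$. It is enough to show that, if $t$ is not faithful, it is strictly worse than $s$ in some scenario under $T^k$.

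Take an interior $x$ at which $t$ fails the requirement, and let $h$ be the first stage at which it fails. Let $p$ be the equilibrium closing price of that stage, and let $b=b_i(h,x_i)\ge p$. There are two possibilities:

1. $t(h)\le p$ and $t(h)<b$. Choose $p'$ close to $p$ with $t(h)<p'<b$.
2. $t(h)>p=b$. Choose $p'$ close to $p$ with $p<p'<t(h)$.

Every active $j$ has $0<z_j(h,p)\le x_j<a_j$. So for $p'$ close enough to $p$, we have $p'>q(h)$ and the profile $z(h,p')$ is interior. The equilibrium play at that profile arrives at $h$, where all active bidders leave at $p'$. Give the rivals the signals $z_{-i}(h,p')$ and faithful strategies in $T^k$. Under both $s$ and $t$, the play then arrives at $h$, and the active rivals bid $p'$.

In the first case, faithfulness gives $s(h)>p'$. So $s$ buys at $p'$, which is profitable because $x_i>z_i(h,p')$, while $t$ earns zero. In the second case $s(h)=p$, so $s$ earns zero. Meanwhile $t$ buys at $p'$, at a loss because $x_i<z_i(h,p')$. ∎

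*Proof of Theorem 3.3.*

*Step 1: the last stage at $x^\circ$.* Consider the equilibrium play at $x^\circ$. Let $h$ be its last stage, $p^\circ$ the price, $z$ the terminal point, and $i$ a buyer. We have $z_{-i}=x^\circ_{-i}$ and $z_i\le x_i^\circ$.

If $z_i<x_i^\circ$, then (1) would make $i$ the only bidder with the highest value. So $z=x^\circ$. Since $p^\circ>q(h)$, Lemma A.2(b) and (c) give $A(h)=I$. From now on, write $z(p)=z(h,p)$.

*Step 2: signals and bids that support each other.* Let $r>1$ be the spectral radius of $\Gamma_I(x^\circ)$. By the Perron–Frobenius theorem, there is a nonzero vector $c\ge0$ with $\Gamma_I(x^\circ)c=rc$. Take a small $\eta>0$ and a small open interval $\Pi\subset(q(h),\infty)$ containing $p^\circ$. For $i\in I$, define
$$R_i=\big\{(z_i(p)+\tau c_i,\;p):\ p\in\Pi,\ |\tau|<\eta\big\}.$$
All signals appearing here are interior.

We claim that for each $(\xi,p)\in R_i$ there are prices $p^-<p<p^+$, arbitrarily close to $p$, and profiles $x^-$ and $x^+$ such that:

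* $x^\pm_i=\xi$, and $x_j^\pm=x_j^\circ$ for $j\notin I$;
* $(x_j^\pm,p^\pm)\in R_j$ for $j\in I\setminus\{i\}$;
* $v_i(x^-)>p^-$ and $v_i(x^+)<p^+$.

If $c_i=0$, take $x_j^\pm=z_j(p^\pm)$ for $j\ne i$. The inequalities hold because $v_i(z(p^\pm))=p^\pm$ and $z_i(p^-)<\xi<z_i(p^+)$.

If $c_i>0$, write $\xi=z_i(p)+\tau c_i$ and choose $\tau'$ with $|\tau|<\tau'<\eta$. For $j\in I\setminus\{i\}$, set
$$x_j^\pm=z_j(p^\pm)\mp\tau'c_j\operatorname{sign}\partial_jv_i(x^\circ).$$
When $p^\pm=p$, the mean value theorem gives
$$v_i(x^\pm)-p=\partial_iv_i(x^\circ)\,c_i\,(\tau\mp r\tau')+E^\pm.\tag{3}$$
By continuity of the derivatives, $|E^\pm|/\tau'$ is uniformly as small as we wish once $\eta$ and $\Pi$ are small.

Since $r\tau'-|\tau|>(r-1)\tau'$, the first term in (3) determines the sign. The strict inequalities persist when $p^\pm$ are moved slightly away from $p$. This proves the claim.

*Step 3: these bids are never deleted.* We show by induction on $k$ that, for every $i\in I$ and $(\xi,p)\in R_i$, the set $T_i^k(\xi)$ contains a strategy that stays in all stages preceding $h$ and bids $p$ at $h$. This is clear for $k=0$.

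Suppose it holds in round $k$, and that such a strategy $s$ is deleted in favor of $t$. In the scenarios below, bidders outside $I$ use faithful strategies, which exist by Lemma C.1. The other members of $I$ use the strategies given by the induction hypothesis.

If $t$ leaves before $h$ or bids below $p$ at $h$, use the scenario $x^-$, with $p^-$ close enough to $p$. Then $s$ buys profitably at $p^-$, while $t$ earns zero.

If $t$ stays until $h$ and bids above $p$, use the scenario $x^+$, with $p^+<t(h)$. Then $s$ earns zero, while $t$ buys at a loss.

In neither case does $t$ dominate or duplicate $s$. Hence $t$ also stays until $h$ and bids $p$ there.

*Step 4: inefficiency.* Choose $i\in I$ with $c_i>0$. Obtain $x$ from $x^\circ$ by raising signal $i$ by $\eta c_i/2$. By (1), bidder $i$ alone has the highest value at $x$.

For some $p<p^\circ$ we have $(x_i,p)\in R_i$. Also, $(x_j,p^\circ)\in R_j$ for the other members $j$ of $I$. By Step 3, every $T^k$ allows a profile at $x$ in which $i$ leaves at $p$ while those bidders stay. The loss of every $T^k$ is therefore at least $v_i(x)-\max_{j\ne i}v_j(x)>0$. ∎

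*Proof of Theorem 3.4.* Let $r$ be the spectral radius of $\Gamma$.

If $r<1$, the vector $c=\sum_{m\ge0}\Gamma^m\mathbf 1$ is strictly positive and satisfies $\Gamma c<c$. Then AOED holds with $d_j=c_j/f_j'$, and Theorem 3.2 applies.

Suppose $r\ge1$. Replace $x_j$ by $f_j(x_j)-f_j(0)$, so that each index is affine. At the initial history, take $x^\circ=z(h,p)$ for $p$ slightly above $v_0$. This profile is interior, all bidders are tied at it, and $\Gamma_N(x^\circ)=\Gamma$.

The proof of Theorem 3.3 used $r>1$ only to determine the sign in (3). Here $v_i(x)-p$ has exactly the sign of $\sum_jM_{ij}(x_j-z_j(p))$. At $x^\pm$ with $p^\pm=p$, this sum equals $M_{ii}c_i(\tau\mp r\tau')$. It has the required sign because $r\tau'\ge\tau'>|\tau|$. The rest of the proof is unchanged, so the auction is not efficiently solvable.

Finally, suppose the valuations are horizontal. GSC for $I=N$ at $x=\mathbf 0$ gives a strictly positive vector $c$ with $Mc>0$. Since the off-diagonal entries of $M$ are nonpositive, this says that $\Gamma c<c$. Hence $r<1$. ∎
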